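\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Short proofs of uniqueness for contagious McKean--Vlasov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give shorter proofs of the uniqueness theorems of Ledger and S{\o}jmark for McKean--Vlasov problems with feedback through hitting times. Their main theorem, on weak feedback with a general driver, is obtained by subtracting two inequalities: the starting points on which two solutions disagree form a set of small diameter. For a Brownian driver, one application of It\^o's formula shows that there is at most one continuous solution, whatever the initial law and the feedback strength. This gives uniqueness for a short time after a blow-up, with no need for contraction estimates, energy estimates or integral transforms.
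\end{abstract}

\section{Introduction}

The subject of this note is the McKean--Vlasov problem
\begin{equation}\label{MV}\tag{MV}
\begin{cases}
X_t=X_0+Z_t-\alpha f(L_t)\\
\tau=\inf\{t\geq0: X_t\leq0\}\\
L_t=\PP(\tau\leq t).
\end{cases}
\end{equation}
Here $\alpha\in\mathbb{R}$, the function $f:[0,1]\to\mathbb{R}$ is continuous, $X_0$ has law $\nu_0$ on $(0,\infty)$, and the driver $Z$ is a continuous process independent of $X_0$. A solution is a non-decreasing c\`adl\`ag function $L$, with $L_0=0$, for which the three equations hold. Solutions on a bounded time interval are defined in the same way.

When $\alpha f$ is increasing, the absorption of some particles moves the others towards the origin. This mechanism appears in models of default contagion \cite{HLS,NS} and of spiking neurons \cite{DIRT}. For Brownian $Z$ and $f(x)=x$, it is a probabilistic form of the supercooled Stefan problem \cite{DNS}.

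Ledger and S{\o}jmark \cite{LS} proved that \eqref{MV} has at most one solution if the feedback is weak, for every driver $Z$. For a Brownian driver, they also proved short-time uniqueness with strong feedback, at time zero and after a jump of $L$. We reprove all three theorems without using any of their lemmas.

\subsection{Blow-ups and physical solutions}

Strong feedback can force $L$ to jump, and such a jump is called a \emph{blow-up}. Write
\[
\nu_t(S):=\PP(X_t\in S,\ \tau>t)\quad\text{and}\quad \nu_{t-}(S):=\PP(X_{t-}\in S,\ \tau\geq t),
\]
and let $V_t$ and $V_{t-}$ be the densities of these measures. The equations \eqref{MV} do not determine the size of a jump. For $f(x)=x$ and $\alpha>0$, the accepted choice is the physical jump condition of \cite{DIRT},
\begin{equation}\label{PJC}\tag{PJC}
\Delta L_t=\inf\{x>0:\nu_{t-}([0,\alpha x])<x\}.
\end{equation}
We call a solution \emph{physical} if \eqref{PJC} holds at all positive times. This is assumed only where we say so.

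\subsection{Earlier proofs}

The arguments closest to ours are the following.
\begin{itemize}
\item For weak feedback, \cite[Lem.~2.1]{LS} bounds $L_t-\bar L_t$ by the expected $\nu_0$-mass between two running suprema. The suprema are then compared to get a contraction \cite[Thm.~2.2]{LS}. The shortest variant we know starts from the formula $L_t=\EE F(\sup_{s\leq t}\{\alpha f(L_s)-Z_s\})$, where $F$ is the distribution function of $X_0$. For its use in the Brownian case, see \cite[Sect.~2]{MS}.

\item For a Brownian driver and strong feedback, local contraction estimates are developed in \cite[Thm.~3.1]{LS}, \cite[Prop.~5.2]{DNS} and \cite{MS}. Global uniqueness of physical solutions is proved in \cite{DNS} for bounded, locally piecewise monotone densities. Mu\~noz \cite{Mun} reduces it in general to short-time uniqueness.

\item Blore and Hambly \cite[Prop.~3.6 and Cor.~3.4]{BH} have the shortest Brownian argument we know. They derive a Laplace transform identity, use it to compare a physical solution with the minimal solution, and send the transform variable to infinity. This covers bounded densities with $V_0\leq\alpha^{-1}$ near the origin.

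\item Restarting after a blow-up relies on the analyticity of $V_{t-}$. This is proved by kernel smoothing and iterated energy estimates in \cite[Sect.~3.3]{LS}, and is deduced from parabolic regularity theory in \cite{DNS} and \cite[Lem.~2.2]{Mun}.
\end{itemize}

\subsection{Overview and what is new}

Section~\ref{sec:weak} proves the main theorem of \cite{LS} (Theorem~\ref{thm:weak} below). We compare two starting points at a single time, which removes the comparison lemma, the running suprema and the need for any formula for $L$. We stress that the contraction inequality we arrive at is that of \cite{LS}, and that the geometry behind it can be seen in their Figure~2.1. The original proof was already short, and what we offer for this theorem is a more direct derivation rather than a different mechanism.

In Section~\ref{sec:brown} the mechanism does change. A convexity argument shows that two continuous solutions coincide (Lemma~\ref{lem:cont}). Unlike the argument of \cite{BH}, it needs no minimal solution, no transform, no limit and no bound on the initial density. It adapts Loynes' device \cite{Loy} of taking the union of two Root barriers \cite{Root}; for the link between Skorokhod embeddings and Stefan problems, see \cite{KK}. We deduce short-time uniqueness at time zero (Theorem~\ref{thm:short}) and after a blow-up (Theorem~\ref{thm:blowup}), each under weaker hypotheses than in \cite{LS}.

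\section{Global uniqueness under weak feedback}\label{sec:weak}

As in \cite{LS}, we write $\Vert g\Vert_T:=\sup_{s\leq T}|g(s)|$, and $\Vert f\Vert_{\mathrm{Lip}(x)}$ is the Lipschitz constant of $f$ on $[0,x]$. Two solutions $L$ and $\bar L$ are always realised with the same $X_0$ and $Z$, and their absorption times are $\tau$ and $\bar\tau$.

\subsection{The main theorem}

\begin{thm}[Uniqueness for weak feedback]\label{thm:weak}
Let $\nu_0$ have a density $V_0$, and let $L$ and $\bar L$ solve \eqref{MV}. If $T>0$ is such that
\begin{equation}\label{eq:small}
\kappa:=|\alpha|\cdot\Vert V_0\Vert_\infty\cdot\Vert f\Vert_{\mathrm{Lip}(L_T\vee\bar L_T)}<1,
\end{equation}
then $L=\bar L$ on $[0,T]$. In particular, if $|\alpha|\,\Vert V_0\Vert_\infty\Vert f\Vert_{\mathrm{Lip}(1)}<1$, then \eqref{MV} has at most one solution on $[0,\infty)$, for every driver $Z$.
\end{thm}

\begin{proof}
Put $\delta:=\Vert\alpha f(L)-\alpha f(\bar L)\Vert_T$. Fix $t\leq T$ and a path of $Z$. Let $S$ be the set of starting points that are absorbed by time $t$ under $L$ but not under $\bar L$. If $x,y\in S$ and $s\leq t$ is the time at which $x$ is absorbed under $L$, then
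\[
x+Z_s-\alpha f(L_s)\;\leq\;0\;<\;y+Z_s-\alpha f(\bar L_s),
\]
so $x-y<\delta$. Thus $S$ has diameter at most $\delta$. Since $X_0$ is independent of $Z$,
\[
L_t-\bar L_t\leq\PP(\tau\leq t<\bar\tau)=\EE[\nu_0(S)]\leq\Vert V_0\Vert_\infty\,\delta\leq\kappa\Vert L-\bar L\Vert_T .
\]
By symmetry $\Vert L-\bar L\Vert_T\leq\kappa\Vert L-\bar L\Vert_T$, and therefore $L=\bar L$ on $[0,T]$.
\end{proof}

Neither the sign of $\alpha$ nor any monotonicity of $f$ played a role. The paths of $Z$ entered only through the inequality $X_\tau\leq0$, for which right-continuity is enough.

\subsection{An application to the critical case}

The same proof allows $\kappa=1$, provided the density does not sit at its critical value. An example is $f(x)=x$, $\alpha=1$ and $V_0(x)=e^{-x}$, with any driver.

\begin{cor}
Let $K:=|\alpha|\,\Vert f\Vert_{\mathrm{Lip}(L_T\vee\bar L_T)}$ be finite. Then Theorem~\ref{thm:weak} remains true when \eqref{eq:small} is replaced by the condition that $KV_0<1$ almost everywhere.
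\end{cor}

\begin{proof}
Let $d:=\Vert L-\bar L\Vert_T$. Since $S$ has diameter at most $Kd$, the preceding proof gives $d\leq\sup_x\nu_0([x,x+Kd])$. The function of $x$ on the right is continuous and vanishes at infinity, so the supremum is attained. If $d>0$, it is therefore strictly less than $d$, which is impossible.
\end{proof}

\section{Local uniqueness with a Brownian driver}\label{sec:brown}

From now on $Z=B$ is a standard Brownian motion, $f(x)=x$, and $\alpha>0$ is arbitrary. It is convenient to move the boundary instead of the particle. Setting
\[
Y_t:=X_0+B_t\quad\text{and}\quad\Lambda_t:=\alpha L_t,
\]
we have $\tau=\inf\{t\geq0:Y_t\leq\Lambda_t\}$, and hence
\begin{equation}\label{eq:frame}
Y_\tau\leq\Lambda_\tau\ \text{ on }\{\tau<\infty\},\qquad Y_t\geq\Lambda_{t-}\ \text{ on }\{\tau\geq t\}.
\end{equation}
We write $p_t(x):=(2\pi t)^{-1/2}e^{-x^2/2t}$.

\subsection{Short-time uniqueness for any feedback strength}

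The idea of the next lemma is as follows. For a continuous solution, $Y_\tau=\alpha L_\tau$ is uniformly distributed, since $L$ is the distribution function of $\tau$. Stopping at the first of two such boundaries can only make the stopped value stochastically smaller. As $Y$ is a martingale, this leaves no room to stop strictly earlier.

\begin{lem}[Continuous solutions are unique]\label{lem:cont}
Let $\nu_0$ be any law on $(0,\infty)$. Two solutions that are continuous on $[0,T]$ are equal on $[0,T]$.
\end{lem}

\begin{proof}
Let $a:=\Lambda_T$, $\sigma:=\tau\wedge T$ and $\rho:=\sigma\wedge\bar\tau$. We claim that
\begin{equation}\label{eq:order}
\PP(Y_\sigma\leq x)\leq x/\alpha\leq\PP(Y_\rho\leq x)\qquad\text{for }0\leq x<a.
\end{equation}
For the first inequality, let $s<T$ be the last time with $\Lambda_s=x$. Since $Y_\sigma\geq\Lambda_\sigma$, the event $\{Y_\sigma\leq x\}$ is contained in $\{\tau\leq s\}$, which has probability $x/\alpha$. For the second, choose $s\leq T$ with $\Lambda_s\vee\bar\Lambda_s=x$. The event $\{\tau\wedge\bar\tau\leq s\}$ has probability at least $L_s\vee\bar L_s=x/\alpha$, and $Y_\rho\leq x$ on it.

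The function $\phi(y):=((a-y)^+)^3$ is $C^2$, non-increasing, and zero for $y\geq a$. Moreover $Y\geq0$ on $[0,\sigma]$, so $\phi'(Y)$ is bounded there. Hence \eqref{eq:order} and It\^o's formula give
\[
0\geq\EE[\phi(Y_\sigma)]-\EE[\phi(Y_\rho)]=3\,\EE\int_\rho^\sigma(a-Y_s)^+\,ds.
\]
By continuity of $Y$, it follows that
\begin{equation}\label{eq:null}
\PP(\rho<\sigma,\ Y_\rho<a)=0.
\end{equation}

Suppose that $\Lambda_t<\bar\Lambda_t$ for some $t<T$. Then $\PP(\tau>t)>0$, and a particle alive at time $t$ has a positive chance of reaching zero by time $T$, so $\Lambda_t<a$. Decreasing $t$ if necessary, we may assume by continuity of $\bar\Lambda$ that $\Lambda_t<\bar\Lambda_t<a$. The event $\{\bar\tau\leq t<\tau\}$ has probability at least $\bar L_t-L_t>0$. On it we have $\rho=\bar\tau<\sigma$ and $Y_\rho\leq\bar\Lambda_t<a$, contrary to \eqref{eq:null}. Thus $\bar\Lambda\leq\Lambda$ on $[0,T]$, and symmetry completes the proof.
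\end{proof}

It remains to exclude jumps for a short time. We do so by comparison with the unabsorbed particle, as in \cite[Prop.~2.1]{DNS} and \cite[Cor.~3.4]{BH}. The resulting theorem contains \cite[Thm.~3.1]{LS}, which assumes $V_0(x)\leq\alpha^{-1}-cx^n$ near the origin.

\begin{thm}[Short-time uniqueness]\label{thm:short}
Suppose $\nu_0$ has a density with $V_0\leq\alpha^{-1}$ on $(0,x_0)$ for some $x_0>0$, and let $L$ solve \eqref{MV}.
\begin{enumerate}
\item[\textup{(i)}] For any other solution $\bar L$, there is a $t_0>0$ such that $L=\bar L$ on $[0,t_0]$.
\item[\textup{(ii)}] There is a $t_0>0$ such that $L$ is the unique physical solution on $[0,t_0]$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $r:=x_0/3$, and let $q_t(y):=\EE[p_t(y-X_0)]$ be the density of $Y_t$. Splitting according to whether $X_0<x_0$, we find for $y\in[0,r]$ that
\[
q_t(y)\leq\alpha^{-1}\PP(y+B_t>0)+p_t(2r)\leq\alpha^{-1}\bigl(1-\tfrac r2\,p_t(\tfrac{3r}{2})\bigr)+p_t(2r).
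\]
Since $p_t(2r)/p_t(3r/2)\to0$ as $t\downarrow0$, there is a $t_1>0$ such that
\begin{equation}\label{eq:q}
q_t<\alpha^{-1}\ \text{ on }[0,r],\qquad\text{for all }t\in(0,t_1].
\end{equation}
If a solution jumped at a time $t\leq t_1$ with $\Lambda_t\leq r$, then \eqref{eq:frame} and \eqref{eq:q} would give
\[
\Delta\Lambda_t=\alpha\PP(\tau=t)\leq\alpha\int_{\Lambda_{t-}}^{\Lambda_t}q_t(y)\,dy<\Delta\Lambda_t .
\]
So $\Lambda$ and $\bar\Lambda$ are continuous on any interval $[0,t_0]\subset[0,t_1]$ on which both are at most $r$, and they agree there by Lemma~\ref{lem:cont}. Such an interval exists by right-continuity at zero, which proves (i).

For (ii), fix $t_0\in(0,t_1]$ with $\Lambda_{t_0}<r$. By \eqref{eq:q}, the right-hand side of \eqref{PJC} vanishes for any solution at any time $t\in(0,t_1]$ with $\Lambda_{t-}<r$. In particular, $L$ is physical on $[0,t_0]$. Let $\bar L$ be another physical solution, and suppose $\bar\Lambda$ first reaches $[r,\infty)$ at a time $\theta\leq t_0$. Then $\bar\Lambda=\Lambda$ on $[0,\theta)$, so $\bar\Lambda_{\theta-}<r\leq\bar\Lambda_\theta$, and we have just seen that \eqref{PJC} forbids this jump. Hence $\bar\Lambda<r$ on $[0,t_0]$, and $\bar L=L$ there.
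\end{proof}

\subsection{Restarting after a blow-up}

We need two more facts, whose proofs are given in Section~\ref{sec:aux}. The first is \cite[Prop.~3.2]{LS}, now for an arbitrary initial law. The second provides the restarted solution.

\begin{prop}[Interior analyticity]\label{prop:an}
For any solution and any $t>0$, the measures $\nu_t$ and $\nu_{t-}$ have bounded densities, and $V_{t-}$ is real analytic on $(0,\infty)$. The assertions about $\nu_{t-}$ only require a solution on $[0,t)$.
\end{prop}

\begin{lem}[Existence]\label{lem:ex}
If $\nu_0$ has a density with $V_0<\alpha^{-1}$ on $(0,x_0)$ for some $x_0>0$, then \eqref{MV} has a solution on $[0,\infty)$.
\end{lem}

We can now prove \cite[Thm.~3.3]{LS}. The use of analyticity at the new boundary point is taken from that paper. We do not need its assumptions that $V_0\in L^2$ and that the blow-up is the first one.

\begin{thm}[Uniqueness after a blow-up]\label{thm:blowup}
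Let $L$ solve \eqref{MV} on $[0,t_\star)$, where $t_\star>0$, and suppose that \eqref{PJC} prescribes a jump $\Delta>0$ at time $t_\star$. Then $L$ extends to a solution on $[0,\infty)$ with $\Delta L_{t_\star}=\Delta$. Any two such c\`adl\`ag extensions agree on $[t_\star,t_{\star\star}]$ for some $t_{\star\star}>t_\star$. Among the extensions that obey \eqref{PJC} after $t_\star$, the time $t_{\star\star}$ can be chosen once and for all.
\end{thm}

\begin{proof}
The function $h(x):=\nu_{t_\star-}([0,\alpha x])-x$ is continuous and $\Delta=\inf\{x>0:h(x)<0\}$. Hence $h(\Delta)=0$, and $h$ takes negative values arbitrarily close to the right of $\Delta$. The first fact says that \eqref{MV} holds at time $t_\star$ with $L_{t_\star}:=L_{t_\star-}+\Delta$.

By Proposition~\ref{prop:an}, the derivative $h'(x)=\alpha V_{t_\star-}(\alpha x)-1$ is analytic at $\Delta>0$. On some interval $(\Delta,\Delta+\varepsilon)$ it is therefore positive throughout, zero throughout, or negative throughout. Only the last case lets $h$ become negative, so
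\[
V_{t_\star}(x)=V_{t_\star-}(x+\alpha\Delta)<\alpha^{-1}\qquad\text{for }0<x<\alpha\varepsilon .
\]

Let $m:=1-L_{t_\star}$. If $m=0$, the only extension is the constant $1$. Otherwise, by the Markov property, $L$ solves \eqref{MV} after $t_\star$ if and only if $s\mapsto(L_{t_\star+s}-L_{t_\star})/m$ solves \eqref{MV} with initial density $V_{t_\star}/m$ and feedback parameter $m\alpha$. This change of variables preserves \eqref{PJC}. Since $V_{t_\star}/m<(m\alpha)^{-1}$ near the origin, Lemma~\ref{lem:ex} and Theorem~\ref{thm:short} give the result.
\end{proof}

As in \cite{LS}, the time of agreement for general c\`adl\`ag solutions depends on the pair being compared, because \eqref{MV} alone does not rule out a large non-physical jump at an early time.

\subsection{Analyticity and existence}\label{sec:aux}

Analyticity can be read off from the classical first-passage formula for a killed density, by giving the heat kernel a complex argument.

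\begin{proof}[Proof of Proposition~\ref{prop:an}]
Both measures are dominated by translates of the law of $Y_t$, so they have densities bounded by $(2\pi t)^{-1/2}$. Let $b:=\Lambda_{t-}$. The strong Markov property at $\tau$ shows that $V_{t-}(x)=u(b+x)$, where
\[
u(z):=\EE[p_t(z-X_0)]-\EE[p_{t-\tau}(z-Y_\tau)\mathbf{1}_{\tau<t}].
\]
For $z=y+i\eta$ and real $w$, we have $|p_s(z-w)|=(2\pi s)^{-1/2}e^{(\eta^2-(y-w)^2)/2s}$. The first integrand is thus at most $(2\pi t)^{-1/2}e^{\eta^2/2t}$ in modulus. In the second, $Y_\tau\leq b$ by \eqref{eq:frame}. On the sector $|\eta|<y-b$, its modulus is therefore at most
\[
\sup_{s>0}\,(2\pi s)^{-1/2}e^{-c/2s}\leq c^{-1/2},\qquad\text{where } c:=(y-b)^2-\eta^2>0.
\]
Both integrands are holomorphic in $z$ and these bounds are locally uniform. Hence $u$ is holomorphic on the sector, which contains $(b,\infty)$.
\end{proof}

Existence follows from the monotone iteration of Cuchiero, Rigger and Svaluto-Ferro \cite{CRS}. We include it for completeness; it is not used in any of the uniqueness arguments.

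\begin{proof}[Proof of Lemma~\ref{lem:ex}]
Let $F$ be the distribution function of $X_0$, which is continuous. For non-decreasing $\ell:[0,\infty)\to[0,\alpha]$, set
\[
(\Gamma\ell)_t:=\alpha\,\EE\Bigl[F\Bigl(\sup_{s\leq t}\{\ell_s-B_s\}\Bigr)\Bigr].
\]
If $\ell$ is c\`adl\`ag, this is $\alpha$ times the probability that $Y_s\leq\ell_s$ for some $s\leq t$. So we seek a c\`adl\`ag fixed point of $\Gamma$ that vanishes at zero.

The map $\Gamma$ preserves order and commutes with increasing pointwise limits. Hence the iterates $\Gamma^k0$ increase to a fixed point $\ell$. Let $\Lambda_t:=\ell_{t+}$. As $v\downarrow t$, continuity of $B$ gives $\sup_{s\leq v}\{\ell_s-B_s\}\downarrow\sup_{s\leq t}\{\Lambda_s-B_s\}$, so $\Lambda$ is a c\`adl\`ag fixed point.

Finally, fix $b\in(0,x_0)$. Since $\alpha F(b)<b$, there is a $v>0$ with $\alpha\EE[F(b+\sup_{s\leq v}\{-B_s\})]\leq b$. By induction, $\Gamma^k0\leq b$ on $[0,v]$ for every $k$, so $\Lambda_0\leq b$. Letting $b\downarrow0$ gives $\Lambda_0=0$, and $L:=\Lambda/\alpha$ is the required solution.
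\end{proof}

\end{document}
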